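\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\T{{\mathbb T}}
\def\mM{{\mathcal M}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\be{{\mathbf e}}
\def\inv{{\rm inv}}
\def\sgn{{\rm sgn}}
\def\cPic{\overline{\mathrm{Pic}}{}^{\,g}}

\begin{document}

\title{Generalized discrete Toda lattices with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial value problem for the generalized discrete Toda lattices of Inoue, Lam and Pylyavskyy for all parameters $(n,m,k)$ and all initial data. Every composition of geometric $R$-matrices is expressed through four polynomial tau functions, which are explicit determinants in the initial data. The expression is in lowest terms unless $(n,m,k)=(2,2,2)$. We find the image of the spectral map and linearize the dynamics on every fiber that contains a complete orbit with nonzero entries, whether or not the spectral curve is smooth. For every smooth spectral curve we give a theta function solution, with no condition on $\gcd(n,k)$. We also prove the conjecture of the same authors on the octahedron recurrence.
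\end{abstract}

\maketitle

\section{Introduction}

We solve the initial value problem for the generalized discrete Toda lattices introduced by Inoue, Lam and Pylyavskyy \cite{ILP}. Such a lattice is specified by a triple $(n,m,k)$. Its phase space $\mM\simeq\C^{mn}$ consists of weights $q_{j,i}$ at the crossings of two families of wires on a torus. Geometric $R$-matrices exchange neighboring parallel wires and generate two commuting extended affine symmetric groups \cite{KNY,ILP}. The time evolutions are the translations $\Z^m\times\Z^N$ in these groups, where $N=\gcd(n,k)$.

The solution in \cite{ILP} concerns a generic level set of the integrals of motion. Following van Moerbeke and Mumford \cite{vMM} and Iwao \cite{Iw}, a spectral map is shown there to be injective on an open subset and to linearize the time evolutions. It is inverted by theta functions when $N=1$. For $N>1$ only a conditional formula is given.

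\medskip
Our main result needs neither genericity nor a condition on $N$. For every pair $w=(u,v)$ of extended affine permutations, the image $q^w$ of $q$ is
\begin{equation}\label{eq:main}
q^w_{j,i}=q_{u(j),v(i)}\,
\frac{\tau^w_{j,i}\,\tau^w_{j-1,i-1}}{\tau^w_{j-1,i}\,\tau^w_{j,i-1}},
\end{equation}
where the $\tau^w_{j,i}\in\Z[q]$ are given by explicit finite determinants. The formula can be evaluated at every point of $\mM$ where the $R$-matrices can be applied. With one exceptional triple it is in lowest terms, so it also gives the exact polar locus and the exact degree of every iterate.

We then return to the spectral map. Suppose that $q$ has nonzero entries and that its whole orbit is defined; this holds for all positive real $q$. The spectral curve may be singular, and its special points may collide. We show that the curve is nevertheless smooth at the points attached to the wires. On every fiber with this smoothness property we determine the image of the spectral map and linearize the dynamics. For smooth curves we obtain a theta function solution for all $N$, which corrects the conditional formula of \cite{ILP} (Remark~\ref{rem:correct}). Finally, we prove \cite[Conjecture 9.6]{ILP}, which had been checked for $m\le3$.

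\medskip
We rely on several earlier ideas. Fock \cite{Fo} inverted the spectral transform of dimer models for generic data, and we use his description of spectral data by periodic flags. In our model his formula gives the face weights $q_{j,i+1}/q_{j+1,i}$. On generic fibers our theta function solution is a lift of his formula to the $q_{j,i}$, proved by the standard Baker--Akhiezer argument. George, Goncharov and Kenyon \cite{GGK} gave a rational inverse of the spectral transform, and George and Ramassamy \cite{GR} described the action of $R$-matrices on spectral data for all cluster integrable systems. Treumann, Williams and Zaslow \cite{TWZ} attach a sheaf to arbitrary nonzero weights and interpret sequences of square moves as twists. Those moves preserve the cyclic order of parallel wires, which $R$-matrices do not.

Closed formulas in the initial data were found for certain cycles by Lam and Pylyavskyy \cite{LP1}, and for transpositions and some related permutations by Chepuri and Lin \cite{CL}. The Main Problem of \cite{CL} asks for such a formula for every permutation in $\mathfrak S_m$, and \eqref{eq:main} answers it. When only one of the two groups acts, our determinants are close relatives of Yamada's formulas \cite{Ya} for the tau functions of the Noumi--Yamada action \cite{NY}. For the ordinary discrete Toda equation, determinant solutions are given in \cite{KMNOY} and coprimeness is studied in \cite{KMT}. The recent preprint \cite{Tau} relates tau functions of periodic dimer models to finite dimer models; we have not compared its tau functions with ours.

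\medskip
\noindent{\bf Outline.}
In \S\ref{sec:results} we describe the dynamics and state the main results. In \S\ref{sec:module} we attach a module with three flags to a point of $\mM$. In \S\ref{sec:tau} we prove \eqref{eq:main}. In \S\ref{sec:spectral} we study the spectral map and deduce that \eqref{eq:main} is in lowest terms. In \S\ref{sec:theta} we derive the theta function solution, and in \S\ref{sec:oct} we treat the octahedron recurrence.

\medskip
\noindent{\bf Future directions.}
Points with a zero entry are covered by \eqref{eq:main}, but not by our description of the spectral map. Our tau functions are subtraction-free, but we do not give a cancellation-free expansion of them. It would also be interesting to compare their tropicalizations with the tropical inverse spectral transform of George \cite{Ge}.

\section{The dynamical system and its solution}\label{sec:results}

\subsection{The $R$-matrix dynamics}
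Fix $n\ge2$, $m\ge1$ and $1\le k\le n$, and put
$$N=\gcd(n,k),\qquad M=\gcd(n,m+k),\qquad \tilde n=mn/N,\qquad \Gamma=\Z(0,n)+\Z(m,k).$$
The phase space $\mM$ is the space of $\Gamma$-periodic arrays $q=(q_{j,i})_{(j,i)\in\Z^2}$, and $\mM^\times$ is the subset where all entries are nonzero. The columns $q_{j,\bullet}$ have period $n$ and the rows $q_{\bullet,i}$ have period $\tilde n$. Define
$$\epsilon_j=\prod_{i=1}^n q_{j,i},\qquad \sigma_i=\prod_{j=1}^{\tilde n}q_{j,i},\qquad c_\ell=\sum_{j=1}^{mn/M}q_{j,\ell+1-j}.$$
These sequences have periods $m$, $N$ and $M$ respectively.

For $n$-periodic sequences $a,b$, the {\it energies} $E_i=E_i(a,b)$ and the geometric $R$-matrix $R(a,b)=(b',a')$ are
$$E_i=\sum_{r=1}^n b_{i+1}\cdots b_{i+r-1}\,a_{i+r+1}\cdots a_{i+n},\qquad
b_i'=b_i\frac{E_i}{E_{i-1}},\qquad a_i'=a_i\frac{E_{i-1}}{E_i}.$$
For rows we use the same formulas with $\tilde n$ in place of $n$. The difference $a_iE_{i-1}-b_iE_i$ telescopes to $\prod a-\prod b$, with products over a period. Hence
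\begin{equation}\label{eq:kappa}
a_i'=b_i+\kappa_i,\quad b_i'=a_i-\kappa_{i-1},\quad a_i'b_i'=a_ib_i,\qquad\text{where } \kappa_i=\frac{\prod a-\prod b}{E_i}.
\end{equation}
Let $S$ be the $\Z\times\Z$ matrix with $S_{i,i-1}=1$ and all other entries zero, and identify sequences with diagonal matrices. Then \eqref{eq:kappa} gives
\begin{equation}\label{eq:refactor}
(S+a)(S+b)=(S+b')(S+a'),\qquad (S-a)(S-b)=(S-b')(S-a').
\end{equation}
We write $E_{j,i}(q)=E_i(q_{j,\bullet},q_{j+1,\bullet})$ and $\tilde E_{j,i}(q)=E_j(q_{\bullet,i},q_{\bullet,i+1})$.

If $m\ge2$, the reflection $s_p$ applies $R$ to the columns $j,j+1$ for all $j\equiv p \bmod m$. If $N\ge2$, the reflection $\tilde s_p$ applies $R$ to the rows $i,i+1$ for all $i\equiv p\bmod N$. The shifts $\pi$ and $\tilde\pi$ replace $q_{j,i}$ by $q_{j+1,i}$ and $q_{j,i+1}$. These are the generators of \cite[\S2.2]{ILP}, where our $\tilde s_p,\tilde\pi$ are called $\tilde s_{N-p},\tilde\pi^{-1}$. (There the rows are read backwards and in the opposite order, which does not change $R$.)

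Consider the group of pairs $w=(u,v)$ of bijections of $\Z$ with $u(j+m)=u(j)+m$ and $v(i+N)=v(i)+N$. In the first factor, $s_p$ denotes the bijection that exchanges $j$ and $j+1$ for all $j\equiv p$, and $\pi$ denotes $j\mapsto j+1$. In the second factor $\tilde s_p,\tilde\pi$ are defined likewise. Applying generators $g_1,\dots,g_l$ (reflections, shifts or inverse shifts) to $q$ in this order gives a point $q^w$ that depends only on $w=g_1\cdots g_l$ \cite[Theorem 2.4]{ILP}. The time evolution by $(t,\tilde t)\in\Z^m\times\Z^N$ is the element
\begin{equation}\label{eq:time}
u(j)=j+mt_j\quad(1\le j\le m),\qquad v(i)=i+N\tilde t_i\quad(1\le i\le N).
\end{equation}
A word is {\it admissible} at $q$ if none of the energies used in applying it vanishes. The orbit of $q$ is {\it complete} if every word is admissible at $q$.

\subsection{Tau functions}
An {\it $m$-set} is a set $I\subset\Z$ that differs from $\Z_{\le0}$ in finitely many elements and satisfies $I-m\subset I$. Its {\it charge} is $|I|=\#(I\setminus\Z_{\le0})-\#(\Z_{\le0}\setminus I)$. An {\it inversion} of $I$ is a pair $\alpha<\gamma$ with $\alpha\notin I$ and $\gamma\in I$; such a pair has $\alpha\not\equiv\gamma\bmod m$. We write $\inv(I)$ for the number of inversions. An element $\alpha\in I$ is {\it removable} if $\alpha+m\notin I$. There is one in each residue class. Listing them in any order as $u(1-m),\dots,u(0)$ gives $I=u(\Z_{\le0})$.

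Put $Q_j=S+q_{j,\bullet}$ and $\tilde Q_i=q_{\bullet,i}-S$. These matrices are bidiagonal, so the entries of their products are polynomials in $q$.

\begin{definition}\label{def:tau}
Let $I$ be an $m$-set and $J$ an $N$-set. Choose a {\it corner} $(j_0,i_0)$ with $I\subset\Z_{\le j_0}$ and $J\subset\Z_{\le i_0}$. Put $H=\Z_{\le j_0}\setminus I$, $K=\Z_{\le i_0}\setminus J$, $r=\#H+\#K$, and
$$\mathsf X=\tilde Q_{i_0-n+1}\cdots\tilde Q_{i_0},\qquad \mathsf Y=Q_{j_0-\tilde n+1}\cdots Q_{j_0}.$$
Let $\mathsf D$ be the $r\times r$ matrix whose rows are indexed by $\alpha\in H$ in decreasing order and then by $\beta\in K$ in decreasing order, whose columns are indexed by $s=0,\dots,r-1$, and whose entries are
$$\mathsf D_{\alpha,s}=\Big(\prod_{\gamma\in I,\,\gamma>\alpha}(\epsilon_\gamma-\mathsf X)\Big)_{j_0-s,\,\alpha},\qquad
\mathsf D_{\beta,s}=\Big(Q_{j_0-s+1}\cdots Q_{j_0}\prod_{\gamma\in J,\,\gamma>\beta}(\mathsf Y-\sigma_\gamma)\Big)_{i_0,\,\beta}.$$
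Define
$$\tau_{I,J}=\frac{\det\mathsf D}{\prod_{\alpha\in H,\,\beta\in K}q_{\alpha,\beta}},\qquad
\tau^w_{j,i}=\tau_{u(\Z_{\le j}),\,v(\Z_{\le i})}.$$
\end{definition}

\subsection{Spectral data}\label{sec:data}
The Lax matrix $L(x)$ is the $n\times n$ matrix of $Q_1\cdots Q_mS^k$ on sequences with $h_{i-n}=xh_i$. The integrals of motion are the coefficients of $f=\psi(q)=\det(L(x)-y)$. The product $f_c=c_1\cdots c_M$ depends only on $f$ \cite[Lemma 6.6]{ILP}.

Write $T_{a,b}$, $(a,b)\in\Gamma$, for the monomials of $\C[\Gamma]=\C[x^{\pm1},y^{\pm1}]$, where $x=T_{0,n}$ and $y=T_{m,k}$. Put
$$X=(-1)^nx,\qquad Y=T_{\tilde n,0},\qquad Z=T_{mn/M,\,-mn/M}.$$
Let $\T$ be the smooth toric surface with three affine charts, whose coordinate rings are spanned by the $T_{a,b}$ with $a\ge0$, with $b\ge0$, and with $a+b\le0$. Its boundary divisors $D_A,D_O,D_P$ have coordinates $X,Y,Z$. The monomial $T_{a,b}$ has orders $a/m$, $b/N$ and $-(a+b)/M$ along them.

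For $f\in\psi(\mM^\times)$ we have $\psi^{-1}(f)\subset\mM^\times$, because $f(x,0)=\pm x^k\prod_{j=1}^m(X-\epsilon_j)$. The {\it spectral curve} $C_f$ is the scheme-theoretic closure in $\T$ of the curve $f=0$ in the torus. By Lemma~\ref{lem:curve} it is projective of arithmetic genus $g=\frac12((n-1)m-M-N+2)$, and
\begin{equation}\label{eq:boundary}
C_f\cdot D_A=\sum_{j=1}^mA_j,\qquad C_f\cdot D_O=\sum_{i=1}^NO_i,\qquad C_f\cdot D_P=MP,
\end{equation}
where $X(A_j)=\epsilon_j$, $Y(O_i)=\sigma_i$ and $Z(P)=1$. Points may be repeated. Let $R_A$ and $R_O$ be the sets of orderings of the two multisets, extended periodically.

We call $f$ {\it tame} if $C_f$ is smooth at all $A_j$ and $O_i$. This holds, for example, when $\epsilon_1,\dots,\epsilon_m$ are distinct and $\sigma_1,\dots,\sigma_N$ are distinct. For tame $f$ the curve $C_f$ is reduced (Lemma~\ref{lem:curve}).

\begin{definition}
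A {\it framed sheaf} on a tame curve $C_f$ is an increasing chain $\F=(\F_s)_{s\in\Z}$ of torsion-free sheaves, of rank one on every component, such that:
\begin{enumerate}
\item $\F_s/\F_{s-1}$ has length one, is supported at $P$, and is given a basis vector $1_s$;
\item near $P$, multiplication by $T_{a,b}$ maps $\F_s$ onto $\F_{s+a+b}$ and $1_s$ to $1_{s+a+b}$;
\item $\chi(\F_{-1})=0$.
\end{enumerate}
Let $\mathcal P_f$ be the set of isomorphism classes of framed sheaves. A divisor $d$ supported on the $A_j$ and $O_i$ acts on $\mathcal P_f$ by $\F\langle d\rangle_s=\F_{s-\deg d}(d)$.
\end{definition}

If $f_c\neq0$, then $C_f$ is integral and this is a familiar object. By Lemma~\ref{lem:P},
\begin{equation}\label{eq:Pf}
\mathcal P_f=\cPic(C_f)\times\mathcal S_f,\qquad \mathcal S_f=\{c\in(\C^*)^M\mid c_1\cdots c_M=f_c\},
\end{equation}
where $\cPic$ is the compactified Jacobian. A divisor $d$ of degree $e$ acts by translation by $d-eP$ on the first factor and by $(c_\ell)\mapsto(c_{\ell+e})$ on the second.

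Given orderings $A$ and $O$, define a divisor of degree $|I|+|J|$ by
$$d(I,J)=\sum_{\alpha\in I,\,\alpha>0}A_\alpha-\sum_{\alpha\notin I,\,\alpha\le0}A_\alpha+\sum_{\beta\in J,\,\beta>0}O_\beta-\sum_{\beta\notin J,\,\beta\le0}O_\beta.$$
Put $d^w_{j,i}=d(u(\Z_{\le j}),v(\Z_{\le i}))$ and $d_{j,i}=d(\Z_{\le j},\Z_{\le i})$.

\subsection{Main results}

\begin{thm}\label{thm:tau}
Let $(n,m,k)$ be arbitrary.
\begin{enumerate}
\item[(i)] The function $\tau_{I,J}$ does not depend on the corner. It is a homogeneous polynomial in $\Z[q]$ of degree $(n-1)\inv(I)+(\tilde n-1)\inv(J)$. It is divisible by no variable, and it is a subtraction-free rational function of $q$.
\item[(ii)] Formula \eqref{eq:main} holds for every $w$.
\item[(iii)] A word $g_1\cdots g_l$ is admissible at $q\in\mM$ if and only if $\tau^{g_1\cdots g_p}_{j,i}(q)\ne0$ for all $j,i$ and all $p\le l$.
\item[(iv)] If $(n,m,k)\ne(2,2,2)$, the numerator and denominator of \eqref{eq:main} are coprime. Hence the rational map $q\mapsto q^w$ is regular exactly where all $\tau^w_{j,i}$ are nonzero.
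\end{enumerate}
\end{thm}

\begin{thm}\label{thm:spectral}
Let $(n,m,k)$ be arbitrary.
\begin{enumerate}
\item[(i)] If $q\in\mM^\times$ has a complete orbit, then $\psi(q)$ is tame.
\item[(ii)] For every tame $f$, the spectral map $\phi:\psi^{-1}(f)\to\mathcal P_f\times R_O\times R_A$ defined in \S\ref{sec:bij} is a bijection onto the set of triples $(\F,O,A)$ such that
$$H^0\big(\F\langle d_{j,i}\rangle_{-1}\big)=0\qquad(1\le j\le m,\ 1\le i\le n).$$
\item[(iii)] If $\phi(q)=(\F,O,A)$ and a word for $w$ is admissible at $q$, then
$$\phi(q^w)=\big(\F\langle d^w_{0,0}\rangle,\,(O_{v(i)})_i,\,(A_{u(j)})_j\big).$$
In particular, the time evolution \eqref{eq:time} is the twist by $\sum t_jA_j+\sum\tilde t_iO_i$.
\end{enumerate}
\end{thm}

Now suppose that $C_f$ is smooth, so that $\F_0=\mathcal O(\D)$ with $\deg\D=g$. Fix a canonical homology basis and lifts of $P,A_j,O_i$ to the universal cover. Let $\Theta$ be the Riemann theta function, $\D_0$ the Riemann divisor and $\mathcal E$ the prime form. Let $\iota$ be the Abel map based at $P$, extended linearly to divisors. Let $e_j$ be the constant multiple of $\mathcal E(\,\cdot\,,A_j)/\mathcal E(\,\cdot\,,P)$ for which $(Z-1)e_j$ equals $1$ at $P$.

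\begin{thm}\label{thm:theta}
Let $f\in\psi(\mM^\times)$ with $C_f$ smooth and $f_c\ne0$, and let $N$ be arbitrary. For $q\in\psi^{-1}(f)$ put $\theta^w_{j,i}=\Theta\big(\iota(\D-\D_0+d^w_{j,i})\big)$. If a word for $w$ is admissible at $q$, then
\begin{equation}\label{eq:theta}
q^w_{j,i}=c_{\ell}\;e_{u(j)}(O_{v(i)})\;
\frac{\theta^w_{j,i}\,\theta^w_{j-1,i-1}}{\theta^w_{j-1,i}\,\theta^w_{j,i-1}},\qquad \ell=\deg d^w_{j,i}-1.
\end{equation}
The case $w=1$ inverts $\phi$. If $C_f$ is smooth and $f_c=0$, then $M=1$, and the same formula holds after replacing $c_\ell$ by $1$ and $Z-1$ by any $T_{a,b}$ with $a+b=-1$.
\end{thm}

\subsection{Examples and consequences}
Let $I=\Z_{\le0}\cup\{2\}$, with $m\ge 2$. Then $\tau_{I,\Z_{\le i}}=E_{1,i}(q)$, and \eqref{eq:main} for $w=s_1$ is the definition of $R$. For $n=2$ and $m\ge3$, a $2\times2$ determinant gives
$$\tau_{\Z_{\le0}\cup\{3\},\,\Z_{\le2}}=q_{3,1}q_{3,2}+q_{3,1}q_{2,1}+q_{3,1}q_{1,2}+q_{2,2}q_{1,2}.$$
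For $(n,m,k)=(2,2,2)$ we find
$$\tau_{I,I}=\frac1{q_{1,1}}\det\begin{pmatrix}q_{1,2}+q_{2,1}&q_{2,1}q_{2,2}-q_{1,1}q_{1,2}\\ q_{1,2}+q_{2,1}&q_{2,1}q_{2,2}+q_{1,1}q_{2,1}\end{pmatrix}=(q_{1,2}+q_{2,1})^2.$$
This is the square of $\tau_{I,\Z_{\le0}}$, so the exception in Theorem~\ref{thm:tau}(iv) is necessary.

\begin{cor}
\begin{enumerate}
\item[(i)] Let $(n,m,k)\ne(2,2,2)$ and let $w$ be the time evolution \eqref{eq:time}. The denominator of $q^w_{j,i}$ in lowest terms has degree
$$(n-1)\sum_{a<b}(t_a-t_b)^2+(\tilde n-1)\sum_{a<b}(\tilde t_a-\tilde t_b)^2+O(1+\|t\|+\|\tilde t\|).$$
\item[(ii)] The tropicalized dynamics is solved for all real initial data by \eqref{eq:main} written additively, with each $\tau$ replaced by the minimum of the linear forms given by its monomials.
\end{enumerate}
\end{cor}

\begin{proof}
The residue classes $a$ and $b$ contribute $\frac12(t_a-t_b)^2+O(1+\|t\|)$ inversions to $u(\Z_{\le j})$, and likewise for $v$. This gives (i). For (ii), apply to \eqref{eq:main} the monomial valuation whose weights are the tropical initial data. On a subtraction-free function this valuation is the tropicalization.
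\end{proof}

\section{The module of the linear problem}\label{sec:module}

In this section $q$ is a $\Gamma$-periodic array of nonzero elements of a field $\K$.

\subsection{Three flags}
Let $F=F(q)$ be the vector space with generators $h_{j,i}$, $(j,i)\in\Z^2$, and relations
\begin{equation}\label{eq:lin}
h_{j-1,i}=q_{j,i}\,h_{j,i}+h_{j,i-1}.
\end{equation}
Equivalently, $h_{j-1,\bullet}=Q_jh_{j,\bullet}$, or $h_{\bullet,i-1}=-\tilde Q_ih_{\bullet,i}$. It is a $\K[\Gamma]$-module by $T_{a,b}h_{j,i}=h_{j-a,i-b}$.

Let $U_{j,i}$ be the span of the $h_{j',i'}$ with $j'\le j$ and $i'\le i$, and put $\A_j=\bigcup_iU_{j,i}$ and $\B_i=\bigcup_jU_{j,i}$. Give $h_{j,i}$ the degree $-j-i$, and let $F_s$ be the span of the generators of degree at most $s$.

\begin{lem}\label{lem:F}
\begin{enumerate}
\item[(a)] Both $\{h_{j',i}\}_{j'\le j}$ and $\{h_{j,i'}\}_{i'\le i}$ are bases of $U_{j,i}$.
\item[(b)] All generators of degree $s$ have the same nonzero image $1_s$ in $F_s/F_{s-1}$, and $\dim(U_{j,i}\cap F_s)=\max(0,j+i+s+1)$.
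\item[(c)] For any $i$, the $h_{\alpha,i}$ with $j'<\alpha\le j$ form a basis of $\A_j/\A_{j'}$. For any $j$, the $h_{j,\beta}$ with $i'<\beta\le i$ form a basis of $\B_i/\B_{i'}$. Moreover $\A_j\cap\B_i=U_{j,i}$.
\item[(d)] The operator $Z-1$ maps $F_{s+1}$ into $F_s$ and sends $1_{s+1}$ to $c_{-s-1}1_s$. Also
\begin{align*}
Xh_{j+1,i}&\equiv\epsilon_{j+1}h_{j+1,i}-E_{j,i}h_{j,i}\mod\A_{j-1},\\
Yh_{j,i+1}&\equiv\sigma_{i+1}h_{j,i+1}+\tilde E_{j,i}h_{j,i}\mod\B_{i-1}.
\end{align*}
\item[(e)] $\A_0$ is free over $\K[x^{\pm1}]$ with basis $h_{0,1},\dots,h_{0,n}$, and $yh_{0,\bullet}=L(x)h_{0,\bullet}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first the space defined by the generators and relations in the quadrant $j'\le j$, $i'\le i$. Each generator with $j'<j$ is the left side of exactly one relation, which expresses it through generators with larger first index. So the $h_{j,i'}$ form a basis, and in the same way so do the $h_{j',i}$. Enlarging the quadrant by a row or a column sends one of these bases into a basis. Thus these spaces embed in their direct limit $F$, which proves (a). In either basis, a generator equals the basis vector of the same degree plus vectors of lower degree. This proves (b).

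By \eqref{eq:lin}, the map $U_{j,i-1}/U_{j',i-1}\to U_{j,i}/U_{j',i}$ is triangular with diagonal entries $-q_{\alpha,i}$, so it is invertible. In the limit we get the first claim of (c) and $U_{j,i}\cap\A_{j'}=U_{j',i}$. The same argument applies to $\B$, and the two intersection formulas give $\A_j\cap\B_i=U_{j,i}$.

Summing \eqref{eq:lin} along an antidiagonal gives
$$(Z-1)h_{j,i-1}=\sum_{l=0}^{mn/M-1}q_{j-l,i+l}\,h_{j-l,i+l},$$
which is the first claim of (d). The congruences follow by iterating \eqref{eq:lin} $n$ or $\tilde n$ times. Part (e) follows from (a) and the equations $h_{0,\bullet}=Q_1\cdots Q_mh_{m,\bullet}$ and $yh_{m,\bullet}=S^kh_{0,\bullet}$.
\end{proof}

An element of $F_s$ with image $1_s$ is called {\it monic of degree $s$}.

\subsection{The action of the generators}
The next lemma is a form of the realization of $R$ by conjugation \cite{KNY,LP2}.

\begin{lem}\label{lem:move}
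Let $s_p$ be admissible at $q$, and let $q'=q^{s_p}$. There is an isomorphism of $\K[\Gamma]$-modules $F(q')\to F(q)$ given by
\begin{equation}\label{eq:move}
h'_{j,i}\mapsto h_{j,i}+\frac{\epsilon_j-\epsilon_{j+1}}{E_{j,i}}\,h_{j+1,i}\quad(j\equiv p\bmod m),\qquad h'_{j,i}\mapsto h_{j,i}\quad\text{otherwise}.
\end{equation}
It preserves all $F_s$, $1_s$ and $\B_i$, and the $\A_j$ with $j\not\equiv p$. We have $\epsilon'_j=\epsilon_{s_p(j)}$ and $\sigma'_i=\sigma_i$. The transposed statement holds for $\tilde s_p$, with $h'_{j,i}\mapsto h_{j,i}-(\sigma_i-\sigma_{i+1})\tilde E_{j,i}^{-1}h_{j,i+1}$ for $i\equiv p\bmod N$.
\end{lem}

\begin{proof}
Let $j\equiv p$, $a=q_{j,\bullet}$ and $b=q_{j+1,\bullet}$. By \eqref{eq:kappa}, the image of $h'_{j,\bullet}$ is $(S+a')h_{j+1,\bullet}$. By \eqref{eq:refactor}, applying $S+b'$ to it gives $h_{j-1,\bullet}$. So the relations for $q'$ hold, and the map is well defined. It commutes with $\Gamma$ because its coefficients are periodic. For $j\not\equiv p$ it identifies the bases $\{h'_{j,i'}\}$ and $\{h_{j,i'}\}$ of the two spaces $U_{j,i}$. This shows that it is an isomorphism with the stated properties. The values of $\epsilon'$ and $\sigma'$ follow from the definition of $R$. For $\tilde s_p$, use the second identity in \eqref{eq:refactor}.
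\end{proof}

For a shift we use the isomorphism that shifts indices. By composition, an admissible word for $w$ identifies $F(q^w)$ with $F(q)$. The generators of $F(q^w)$ become elements $h^w_{j,i}\in F(q)$, which are monic of degree $-|u(\Z_{\le j})|-|v(\Z_{\le i})|$.

\section{Tau function solution to the initial value problem}\label{sec:tau}

Call $q$ {\it simple} if its entries are nonzero, $\epsilon_1,\dots,\epsilon_m$ are distinct, and $\sigma_1,\dots,\sigma_N$ are distinct. In this section $q$ is simple.

\subsection{Invariant subspaces}
By Lemma~\ref{lem:F}, $X$ acts on the line $\A_\alpha/\A_{\alpha-1}$ by $\epsilon_\alpha$. Given an $m$-set $I$, choose $j'$ with $\Z_{\le j'}\subset I$. Define $\A_I\supset\A_{j'}$ by
$$\A_I/\A_{j'}=\sum_{\alpha\in I,\,\alpha>j'}\big(\text{generalized $\epsilon_\alpha$-eigenspace of $X$ on $\A_\alpha/\A_{j'}$}\big).$$
This space is $X$-stable, independent of $j'$ and increasing in $I$, and $\A_{\Z_{\le j}}=\A_j$. For $j'\ll0$, the generalized $\epsilon_\alpha$-eigenspace of $\A_I/\A_{j'}$ is that of $\A_{\alpha^*}/\A_{j'}$, where $\alpha^*$ is the removable element congruent to $\alpha$. Hence
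\begin{equation}\label{eq:jump}
\A_I\cap\A_\alpha\not\subset\A_{\alpha-1}\iff\alpha\in I.
\end{equation}
Define $\B_J$ in the same way, using $Y$ and the $\sigma_\beta$.

\begin{lem}\label{lem:transport}
For an admissible word, the identification $F(q^w)=F(q)$ sends $\A_j(q^w)$ to $\A_{u(\Z_{\le j})}$ and $\B_i(q^w)$ to $\B_{v(\Z_{\le i})}$.
\end{lem}

\begin{proof}
It suffices to show that each generator $(u,v)$ sends $\A'_I$ to $\A_{u(I)}$ and $\B'_J$ to $\B_{v(J)}$. This is clear for shifts. For $s_p$, Lemma~\ref{lem:move} gives $\B'_J=\B_J$. Let $\alpha\equiv p$, and work modulo $\A_{j'}$ with $j'\ll0$ and $j'\not\equiv p$. For the eigenvalue $\epsilon'_\alpha=\epsilon_{\alpha+1}$, the generalized eigenspace in $\A'_\alpha$ equals that in $\A'_{\alpha+1}=\A_{\alpha+1}$. For the eigenvalue $\epsilon'_{\alpha+1}=\epsilon_\alpha$, the generalized eigenspace in $\A'_{\alpha+1}=\A_{\alpha+1}$ equals that in $\A_\alpha$. The other summands are unchanged, so $\A'_I=\A_{s_p(I)}$. The case of $\tilde s_p$ is symmetric.
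\end{proof}

\subsection{The meaning of the determinant}
We use the notation of Definition~\ref{def:tau}. For $\alpha\in H$, call a linear form $\lambda_\alpha$ on $\A_{j_0}$ {\it adapted to $I$} if it vanishes on $\A_I+\A_{\alpha-1}$ and $\lambda_\alpha(h_{\alpha,i_0})=1$. By \eqref{eq:jump}, the $h_{\alpha,i_0}$ with $\alpha\in H$ form a basis of $\A_{j_0}/\A_I$, and the dual basis is adapted. Any adapted family differs from it by a unitriangular substitution and has common kernel $\A_I$. Define adapted forms $\mu_\beta$ on $\B_{i_0}$, for $\beta\in K$, in the same way, with $\mu_\beta(h_{j_0,\beta})=1$.

Choose monic elements $\eta_s\in U_{j_0,i_0}$ of degree $s-j_0-i_0$ for $0\le s<r$. Let $\Delta_{I,J}$ be the determinant of the values $\lambda_\alpha(\eta_s)$ and $\mu_\beta(\eta_s)$, with rows ordered as in $\mathsf D$. For a given corner it does not depend on the choices.

\begin{lem}\label{lem:det}
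Put $V_I=\prod(\epsilon_\gamma-\epsilon_\alpha)$ and $\tilde V_J=\prod(\sigma_\beta-\sigma_\gamma)$, where the products run over the inversions $\alpha<\gamma$ of $I$ and $\beta<\gamma$ of $J$. Then
\begin{equation}\label{eq:tauDelta}
\tau_{I,J}=\frac{V_I\,\tilde V_J\,\Delta_{I,J}}{\prod_{\alpha\in H,\,\beta\in K}q_{\alpha,\beta}},
\end{equation}
and this does not depend on the corner. It is nonzero if and only if
\begin{equation}\label{eq:transverse}
\A_I\cap\B_J\cap F_{-|I|-|J|-1}=0.
\end{equation}
\end{lem}

\begin{proof}
We have $Xh_{\bullet,i_0}=\mathsf Xh_{\bullet,i_0}$. So $\mathsf D_{\alpha,s}$ is obtained from $\eta_s=h_{j_0-s,i_0}$ by applying $\prod_{\gamma\in I,\gamma>\alpha}(\epsilon_\gamma-X)$ and taking the coefficient of $h_{\alpha,i_0}$ in $\A_{j_0}/\A_{\alpha-1}$. By \eqref{eq:jump} and the Cayley--Hamilton theorem, this operator kills $(\A_I+\A_{\alpha-1})/\A_{\alpha-1}$. It multiplies the class of $h_{\alpha,i_0}$ by $\prod_{\gamma\in I,\gamma>\alpha}(\epsilon_\gamma-\epsilon_\alpha)\ne0$. Row $\alpha$ of $\mathsf D$ is therefore this scalar times the row of an adapted form. The same argument applies to row $\beta$, since $Yh_{j_0,\bullet}=\mathsf Yh_{j_0,\bullet}$ and $h_{j_0-s,\bullet}=Q_{j_0-s+1}\cdots Q_{j_0}h_{j_0,\bullet}$. This proves \eqref{eq:tauDelta}.

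Replace $j_0$ by $j_0+1$, and use the elements $h_{j_0+1,i_0},\eta_0,\dots,\eta_{r-1}$. The new first row is $(1,0,\dots,0)$, and the other $\lambda_\alpha$ restrict to adapted forms. Since $h_{j_0,\beta}\equiv q_{j_0+1,\beta}h_{j_0+1,\beta}$ modulo $\B_{\beta-1}$, each $\mu_\beta$ is multiplied by $q_{j_0+1,\beta}$. So $\Delta_{I,J}$ is multiplied by $\prod_{\beta\in K}q_{j_0+1,\beta}$. If instead we replace $i_0$ by $i_0+1$, each $\lambda_\alpha$ is multiplied by $-q_{\alpha,i_0+1}$, and the new row $(1,0,\dots,0)$ stands in position $\#H+1$. The signs cancel. In both cases \eqref{eq:tauDelta} is unchanged.

Finally, $r=j_0+i_0-|I|-|J|$, so the $\eta_s$ form a basis of $U_{j_0,i_0}\cap F_{-|I|-|J|-1}$. The common kernel of the forms on this space is the left side of \eqref{eq:transverse}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tau}(i)--(iii)}
Take the entries of $q$ to be indeterminates and $\K=\mathbb Q(q)$. Then $q$ is simple, and all words are admissible because $R$ is subtraction-free. Lemma~\ref{lem:det} gives independence of the corner. In particular $\tau_{\Z_{\le j},\Z_{\le i}}=1$.

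Write any pair of sets as $I=u(\Z_{\le j})$, $J=v(\Z_{\le i})$. By Lemma~\ref{lem:transport}, $\A_I\cap\B_J=U_{j,i}(q^w)$. By Lemma~\ref{lem:F}(b), condition \eqref{eq:transverse} holds, and $h_{I,J}:=h^w_{j,i}$ is the unique monic element of degree $-|I|-|J|$ in $\A_I\cap\B_J$.

Fix a corner large enough for all the sets below. Let $\alpha\in I$ be removable and let $\lambda_\alpha$ be adapted to $I\setminus\alpha$. Forms adapted to $I$ remain adapted to $I\setminus\alpha$. Compute $\Delta_{I\setminus\alpha,J}$ with $\eta_r=h_{I,J}$. The last column vanishes outside row $\alpha$, so
\begin{equation}\label{eq:cramer}
\lambda_\alpha(h_{I,J})=(-1)^{\#K+\#\{\gamma\in H:\,\gamma<\alpha\}}\,\Delta_{I\setminus\alpha,J}/\Delta_{I,J}.
\end{equation}
In the same way, $\mu_\beta(h_{I,J})=(-1)^{\#\{\gamma\in K:\,\gamma<\beta\}}\Delta_{I,J\setminus\beta}/\Delta_{I,J}$ for removable $\beta\in J$.

Take $\alpha=u(j)$ and $\beta=v(i)$. Relation \eqref{eq:lin} for $q^w$ reads $h_{I\setminus\alpha,J}=q^w_{j,i}h_{I,J}+h_{I,J\setminus\beta}$. The form $\lambda_\alpha$ kills the left side. Hence
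$$q^w_{j,i}=-\frac{\lambda_\alpha(h_{I,J\setminus\beta})}{\lambda_\alpha(h_{I,J})}=\frac{\Delta_{I,J}\,\Delta_{I\setminus\alpha,J\setminus\beta}}{\Delta_{I\setminus\alpha,J}\,\Delta_{I,J\setminus\beta}}.$$
Substitute \eqref{eq:tauDelta}. The factors $V$ and $\tilde V$ cancel, and the monomials leave $q_{\alpha,\beta}$. This proves (ii).

Next we prove the exchange relations
\begin{equation}\label{eq:exchange}
\begin{aligned}
\tau^{ws_p}_{j,i}\,\tau^w_{j,i}&=E_{j,i}(q^w)\,\tau^w_{j-1,i}\,\tau^w_{j+1,i}&&(j\equiv p\bmod m),\\
\tau^{w\tilde s_p}_{j,i}\,\tau^w_{j,i}&=\tilde E_{j,i}(q^w)\,\tau^w_{j,i-1}\,\tau^w_{j,i+1}&&(i\equiv p\bmod N).
\end{aligned}
\end{equation}
The remaining $\tau^w_{j,i}$ are unchanged by the reflection. Let $I=u(\Z_{\le j+1})$, $\alpha=u(j)$ and $\alpha'=u(j+1)$, and omit $J=v(\Z_{\le i})$ from the notation. By \eqref{eq:move},
$$h_{I\setminus\alpha}=h_{I\setminus\alpha'}+\frac{\epsilon_\alpha-\epsilon_{\alpha'}}{E_{j,i}(q^w)}\,h_I.$$
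A form $\lambda_\alpha$ adapted to $I\setminus\alpha$ is also adapted to $I\setminus\{\alpha,\alpha'\}$. Applying it and using \eqref{eq:cramer} twice gives
$$\frac{\epsilon_{\alpha'}-\epsilon_\alpha}{E_{j,i}(q^w)}=\sgn(\alpha'-\alpha)\,\frac{\Delta_I\,\Delta_{I\setminus\{\alpha,\alpha'\}}}{\Delta_{I\setminus\alpha}\,\Delta_{I\setminus\alpha'}}.$$
On the other hand,
\begin{equation}\label{eq:V}
\frac{V_{I\setminus\alpha}\,V_{I\setminus\alpha'}}{V_I\,V_{I\setminus\{\alpha,\alpha'\}}}=\sgn(\alpha'-\alpha)\,(\epsilon_{\alpha'}-\epsilon_\alpha),
\end{equation}
since every inversion cancels except the one formed by $\alpha$ and $\alpha'$. With \eqref{eq:tauDelta} this gives the first relation. The second follows in the same way from the formula for $\mu_\beta$. The minus sign in Lemma~\ref{lem:move} is matched by the opposite sign of the factors of $\tilde V$.

Let $\nu$ be the order of vanishing along one of the variables. We show by induction on the length of a word that each $\tau^w_{j,i}$ is subtraction-free, is homogeneous of the stated degree, and has $\nu=0$. Suppose this holds for $w$. By (ii), $q^w_{j,i}$ is subtraction-free and homogeneous of degree one, and $\nu(q^w_{j,i})=\nu(q_{u(j),v(i)})$. So if $m\ge2$, at most one of two adjacent columns of $q^w$ contains an entry with $\nu>0$. For each of the two columns, the energy has a term involving only that column. The order of a sum of subtraction-free terms is the minimum of their orders, so $\nu(E_{j,i}(q^w))=0$. Now \eqref{eq:exchange} gives the claim for $ws_p$, and the degree follows from the count of inversions in \eqref{eq:V}. The case of $\tilde s_p$ is symmetric, and shifts only change indices. By definition $\tau_{I,J}$ is a Laurent polynomial with integer coefficients, so (i) follows.

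For (iii), let a word for $w$ be admissible at a point of $\mM$ where all $\tau^w_{j,i}$ are nonzero. By \eqref{eq:exchange}, the energies needed for the next reflection are nonzero at this point exactly when the new tau functions are. Induction on the length finishes the proof.\qed

\section{The spectral map}\label{sec:spectral}

\subsection{The spectral curve and its special points}
Let $q\in\mM^\times$ and $f=\psi(q)$. By Lemma~\ref{lem:F}(e), $F=\A_0[y^{-1}]$ is presented over $\C[\Gamma]$ by the square matrix $L(x)-y$. So its Fitting ideal is $(f)$, and its support cycle is the divisor of $f$. It has no nonzero submodule of finite length, since it is a union of free $\C[x^{\pm1}]$-modules.

The spaces $\A_j$, $\B_i$ and $F_s$ are finitely generated modules over the three charts of $\T$, and each localizes to $F$ on the torus. They glue to a pure sheaf $\F_{j,i,s}$ on $C_f$ with support cycle $[C_f]$, and
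\begin{equation}\label{eq:H0}
H^0(\F_{j,i,s})=\A_j\cap\B_i\cap F_s=U_{j,i}\cap F_s.
\end{equation}

\begin{lem}\label{lem:curve}
The curve $C_f$ is projective of arithmetic genus $g$, and \eqref{eq:boundary} holds. Every component meets all three boundary divisors. If $f$ is tame, then $C_f$ is reduced.
\end{lem}

\begin{proof}
The Newton polygon of $f$ lies in the triangle with vertices $(0,n)$, $(k,0)$ and $(k+m,0)$ \cite[Proposition 3.3]{ILP}. The three vertex coefficients are $\pm1$, $\pm\prod_j\epsilon_j$ and $\pm1$. So the closure of the curve avoids the torus-fixed points of the projective toric surface of this triangle, and $\T$ is the complement of those points. The arithmetic genus is the number of interior lattice points \cite{Kho}, which is $g$ by Pick's formula.

Since $\F_{0,0,0}$ is pure with cycle $[C_f]$, the intersections of $C_f$ with the boundary are the cycles of $\A_0/\A_{-m}$, $\B_0/\B_{-N}$ and $F_0/F_{-M}$. Lemma~\ref{lem:F}(d) now gives \eqref{eq:boundary}.

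Let a component have intersection numbers $p_A,p_O,p_P$ with the boundary divisors. Each $T_{a,b}$ has a divisor of degree zero on it, so $p_A/m=p_O/N=p_P/M$. This number is positive because the torus contains no complete curve. Thus for tame $f$ every component contains a smooth point of $C_f$. A generically reduced divisor on a smooth surface is reduced.
\end{proof}

Let $\mathcal R$ be the local ring of $\T$ at a point of $C_f\cap D_A$, with regular parameters $z,\xi$, where $\xi=0$ is the boundary. The distinct localizations of the $\A_j$ form a chain $\cdots\subset G_{l-1}\subset G_l\subset\cdots$ with quotients of length one. We have $\xi G_l=G_{l-e}$, where $e\ge1$ is the multiplicity of the point in \eqref{eq:boundary}. The same holds for the $\B_i$ along $D_O$ and the $F_s$ along $D_P$.

\begin{lem}\label{lem:smooth}
If $zG_l\not\subset G_{l-2}$ for all $l$, then $C_f$ is smooth at the point, with local parameter $z$.
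\end{lem}

\begin{proof}
The hypothesis says that $G_{l-1}=zG_l+G_{l-2}$. Iterating gives $G_{-1}=zG_0+\xi G_{-1}$, so $G_{-1}=zG_0$ by Nakayama's lemma. Thus $G_0/zG_0$ has length one, and $G_0\simeq\mathcal R/\mathfrak a$ for a ring $\mathcal R/\mathfrak a$ whose maximal ideal is generated by $z$. As $\xi$ is not a zero divisor on it, this ring is a discrete valuation ring. The ideal $\mathfrak a$ is the Fitting ideal of $G_0$, so it agrees with $(f)$ after inverting $\xi$. It is saturated with respect to $\xi$, and is therefore the ideal of $C_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}(i)]
Consider the point $X=\epsilon$ of $C_f\cap D_A$. If $e=1$, the intersection is transverse and the point is smooth. Let $e\ge2$. Two consecutive steps of the chain $G_\bullet$ come from indices $\alpha<\alpha'<\alpha+m$ with $\epsilon_\alpha=\epsilon_{\alpha'}=\epsilon$ and $\epsilon_j\ne\epsilon$ in between. Apply $s_\alpha,s_{\alpha+1},\dots,s_{\alpha'-2}$ to make these indices adjacent. At each step the localization of $\A_{p+1}/\A_{p-1}$ has length one, so the chain $G_\bullet$ does not change. By Lemma~\ref{lem:F}(d), $z=X-\epsilon$ now maps the upper of the two quotients to the lower by minus an energy. This energy is nonzero because the orbit is complete. So Lemma~\ref{lem:smooth} applies. The argument for $D_O$ is the same.
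\end{proof}

\begin{lem}\label{lem:P}
Let $f$ be tame with $f_c\ne0$. Then $C_f$ is integral and is smooth at $P$ with local parameter $Z-1$. The map $\F\mapsto(\F_0,c)$, where $(Z-1)1_{s+1}=c_{-s-1}1_s$, gives the bijection \eqref{eq:Pf}.
\end{lem}

\begin{proof}
Smoothness at $P$ follows from Lemmas~\ref{lem:F}(d) and~\ref{lem:smooth}. All components pass through $P$, so there is only one. For any framed sheaf we then have $\F_s=\F_0(sP)$, and the automorphisms of $\F_0$ are scalars. A choice of the $1_s$ up to a common scalar is the same as a sequence of nonzero constants $c_\ell$. The monomials are generated by $Z$, which equals $1$ at $P$, and one $\xi=T_{a,b}$ with $a+b=-M$. The condition $\xi1_s=1_{s-M}$ says that the product of any $M$ consecutive $c_\ell$ is the value of $(Z-1)^M/\xi$ at $P$. By Lemma~\ref{lem:F}(d), applied to a point of the fiber, this value is $f_c$.
\end{proof}

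\subsection{Proof of Theorem \ref{thm:spectral}(ii) and (iii)}\label{sec:bij}
Let $f$ be tame and $q\in\psi^{-1}(f)$. Put $\F_s=\F_{0,0,s}$, with the vectors $1_s$ of Lemma~\ref{lem:F}. These sheaves are torsion-free of rank one because $C_f$ is reduced. We have $\F_{s+M}=\F_s(D_P)$, and $D_P$ is ample on $C_f$ by Lemma~\ref{lem:curve}. So $H^1(\F_s)=0$ for $s\gg0$, and \eqref{eq:H0} gives $\chi(\F_s)=s+1$ for large $s$, hence for all $s$. Thus $\F$ is a framed sheaf. Define
$$\phi(q)=(\F,O,A),\qquad Y(O_i)=\sigma_i(q),\quad X(A_j)=\epsilon_j(q).$$
The quotients $\A_j/\A_{j-1}$ and $\B_i/\B_{i-1}$ have length one and are supported at the smooth points $A_j$ and $O_i$. Hence
\begin{equation}\label{eq:twist}
\F_{j,i,s}=\F_s(d_{j,i}).
\end{equation}
By \eqref{eq:H0}, the sheaf $\F\langle d_{j,i}\rangle_{-1}$ has no sections, and $h_{j,i}$ is the unique monic section of $\F\langle d_{j,i}\rangle_0$. So $\phi(q)$ satisfies the stated conditions, and it determines $q$ through \eqref{eq:lin}. (On the generic fibers of \cite{ILP}, $h_{0,\bullet}$ is the eigenvector of $L(x)$, and $\phi$ is the spectral map defined there.)

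Conversely, let $(\F,O,A)$ satisfy the conditions. By \eqref{eq:boundary}, multiplication by $T_{a,b}$ is an isomorphism $\F\langle d_{j,i}\rangle\to\F\langle d_{j-a,i-b}\rangle$ of framed sheaves. So the conditions hold for all $(j,i)\in\Z^2$. As the Euler characteristic is zero, $H^1(\F\langle d_{j,i}\rangle_{-1})$ vanishes too. It follows that $\F\langle d_{j,i}\rangle_0$ has a unique monic section $h_{j,i}$, that $T_{a,b}h_{j,i}=h_{j-a,i-b}$, and that
$$\dim H^0(\F_s(d_{j,i}))=\max(0,j+i+s+1).$$
The leading terms of $h_{j-1,i}$ and $h_{j,i-1}$ agree. Their difference is therefore a section of $\F\langle d_{j,i}\rangle_0$, and equals $q_{j,i}h_{j,i}$ for a $\Gamma$-periodic array $q$. If $q_{j,i}=0$, then $h_{j-1,i}=h_{j,i-1}$ is a nonzero section of $\F\langle d_{j-1,i-1}\rangle_{-1}$, which is excluded. So $q\in\mM^\times$.

The resulting map from $F(q)$ to the sections of $\F$ over the torus sends monic elements to monic sections, so it is injective. By dimension it maps $U_{j,i}\cap F_s$ onto $H^0(\F_s(d_{j,i}))$. Taking unions, we see that it is an isomorphism which identifies $\A_j$, $\B_i$ and $F_s$ with the sections over the three charts. Comparing support cycles shows that $\psi(q)$ and $f$ differ by a unit of $\C[\Gamma]$. They have the same Newton triangle and the same coefficient of $y^n$, so $\psi(q)=f$. Then $\phi(q)=(\F,O,A)$, which proves (ii).

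For (iii), we claim that the identification $F(q^w)=F(q)$ sends $\F_{j,i,s}(q^w)$ to $\F_{s-e}(d^w_{j,i})$, where $e=\deg d^w_{0,0}$. Shifts clearly preserve this claim. By Lemma~\ref{lem:move}, the reflection $s_p$ exchanges the points $A_j,A_{j+1}$ for $j\equiv p$, and it leaves the sheaves with $j\not\equiv p$ unchanged. The remaining sheaves are then given by \eqref{eq:twist} for the new ordering, as claimed. The same applies to $\tilde s_p$. Monic elements are preserved throughout, and the case $j=i=0$ is (iii).\qed

\subsection{Proof of Theorem \ref{thm:tau}(iv)}
No variable divides a tau function. So it suffices to rule out an irreducible $\rho\in\C[q]$ that divides both $\tau_{I,J}$ and $\tau_{I',J'}$, where $(I',J')$ is $(I\setminus\alpha,J)$ or $(I,J\setminus\beta)$.

We first show that a general zero of $\rho$ is simple and has $f_c\ne0$. Each nonzero difference $\epsilon_j-\epsilon_{j'}$ or $\sigma_i-\sigma_{i'}$ is a difference of squarefree monomials in disjoint variables, so it is irreducible. It has positive real zeros, while the subtraction-free function $\tau_{I,J}$ has none. So $\rho$ is not one of these differences.

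It remains to exclude $\rho=c_\ell$. A nonconstant energy $E_i(a,b)$ is irreducible. Indeed, it is linear in $a_{i+n}$, the coefficient contains a monomial free of the $b$'s, and the remaining term is a monomial in the $b$'s. The linear form $c_\ell$ has $mn/M$ terms. If it divides an energy of some $s_p$, then $n=2=mn/M$ with $m\ge2$. If it divides an energy of some $\tilde s_p$, then $mn/N=2=mn/M$, so $M=N\ge2$ divides both $m$ and $n$. Either case forces $(n,m,k)=(2,2,2)$, which is excluded.

A reflection is an involution. It preserves $c_\ell$ by \eqref{eq:kappa}, and it preserves its own energies by \eqref{eq:exchange}. It therefore maps a dense open subset of the hyperplane $c_\ell=0$ onto itself. The shifts permute these hyperplanes. So every word is admissible at a general point of each of them, and $c_\ell\nmid\tau_{I,J}$ by Theorem~\ref{thm:tau}(iii).

Let $\Sigma$ be the set of simple zeros of $\rho$ with $f_c\ne0$. We have shown that it is irreducible of dimension
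$$mn-1=(g+m+N-1)+(g+M-2).$$
Fix $f\in\psi(\Sigma)$. It is tame, and $C_f$ is integral. The compactified Jacobian of an integral projective curve of arithmetic genus $g$ on a smooth surface is irreducible of dimension $g$ \cite{AIK}. The modules $\A_0,\B_0,F_0$ can be formed over the coordinate ring of the fiber. By the proof of Lemma~\ref{lem:F} they are direct limits of free modules over this ring, compatibly with specialization. So $\F_0$ varies in a flat family, and $\phi$ is an injective morphism to $\cPic(C_f)\times\mathcal S_f\times R_O\times R_A$.

By the definition of $\A_I$ and $\B_J$, the left side of \eqref{eq:transverse} is $H^0(\F\langle d(I,J)\rangle_{-1})$. Fix the orderings. By Lemma~\ref{lem:det}, on $\Sigma$ the sheaf $\F_0$ lies in a translate $\Theta_{I,J}$ of the locus $H^0(\F_0(-P))\ne0$. This locus is closed, and it is a proper subset because it misses the image of $\phi$. So the fibers of $\psi|_\Sigma$ have dimension at most $g+M-2$. If $g=0$ the locus is empty, which is already a contradiction.

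Let $g\ge1$. By \eqref{eq:boundary}, the coefficients of $f$ on the edge from $(0,n)$ to $(k+m,0)$ are constants. The triangle has $g+m+N-1$ other lattice points, so $\psi$ takes values in an affine space of that dimension. The bound on the fibers shows that $\psi|_\Sigma$ is dominant, with general fiber of dimension exactly $g+M-2$. By Bertini's theorem, $C_f$ is smooth for general $f$. Then $\Theta_{I,J}$ and $\Theta_{I',J'}$ are translates of the theta divisor that differ by the nonzero class $A_\alpha-P$ or $O_\beta-P$. They are distinct irreducible divisors, so their intersection is empty or of dimension $g-2$. On $\Sigma$ the sheaf $\F_0$ lies in both. The general fiber thus has dimension at most $g+M-3$, a contradiction.\qed

\section{Theta function solution for all $N$}\label{sec:theta}

We use two classical facts \cite[Chapters I and II]{Fay}. If $\D'$ has degree $g$ and $h^0(\D')=1$, then the zero divisor of $p\mapsto\Theta(\iota(\D'-\D_0-p))$ is the effective divisor equivalent to $\D'$. The function $\mathcal E(p,A)/\mathcal E(p,P)$ has divisor $A-P$, and its product with $\Theta(\zeta-\iota A-\iota p)/\Theta(\zeta-\iota p)$ is single-valued on the curve.

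\begin{proof}[Proof of Theorem \ref{thm:theta}]
By Theorem~\ref{thm:spectral}(iii) it suffices to treat $w=1$. Put $\zeta=\iota(\D-\D_0+d_{j,i})$. The line bundle $\mathcal L=\F\langle d_{j,i}\rangle_0$ has degree $g$, and $h_{j,i}$ spans its sections. The bundles
$$\mathcal L(-P)=\F\langle d_{j,i}\rangle_{-1},\qquad \mathcal L(-A_j)=\F\langle d_{j-1,i}\rangle_{-1},\qquad \mathcal L(-O_i)=\F\langle d_{j,i-1}\rangle_{-1}$$
have no sections. So the zero divisor $\D_{j,i}$ of $h_{j,i}$ avoids $P$, $A_j$ and $O_i$.

The function $h_{j-1,i}/h_{j,i}$ has divisor $\D_{j-1,i}-\D_{j,i}+A_j-P$. By Lemma~\ref{lem:F}(d), its leading term at $P$ is $c_{j+i-1}(Z-1)^{-1}$. These properties determine it, so
$$\frac{h_{j-1,i}}{h_{j,i}}(p)=c_{j+i-1}\,e_j(p)\,\frac{\Theta(\zeta)\,\Theta(\zeta-\iota A_j-\iota p)}{\Theta(\zeta-\iota A_j)\,\Theta(\zeta-\iota p)}.$$
By \eqref{eq:lin}, the left side equals $q_{j,i}+h_{j,i-1}/h_{j,i}$, and the last term vanishes at $O_i$. Setting $p=O_i$ gives \eqref{eq:theta}.

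Suppose now that $f_c=0$. If $M>1$, then $C_f$ is tangent to $D_P$, so $Z-1$ is a local parameter at $P$ and all $c_\ell$ are nonzero. Hence $M=1$. A monomial $\xi=T_{a,b}$ with $a+b=-1$ is then a local parameter with $\xi1_{s+1}=1_s$, and the same argument applies.
\end{proof}

\begin{remark}\label{rem:correct}
The factor $e_j(O_i)$ does not depend on $\D$, which confirms the hypothesis of \cite[Proposition 8.7]{ILP}. The conclusion of that proposition, however, makes this factor a function of $j$ times a function of $i$, and this fails in general. For $(n,m,k)=(2,2,2)$ we have $g=0$, and the product form would give
$$\frac{q_{1,1}q_{2,2}}{(q_{1,1}+q_{2,2})^2}=\frac{q_{1,2}q_{2,1}}{(q_{1,2}+q_{2,1})^2}$$
for generic $q$. The missing factor is the prime form $\mathcal E(O_i,A_j)$.
\end{remark}

\section{The octahedron recurrence}\label{sec:oct}

\subsection{The recurrence for the tau functions}
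In \cite[Theorem 9.5]{ILP}, the theta functions are shown to satisfy an octahedron recurrence when $N=1$. Here is a polynomial version for all $N$.

\begin{prop}
For distinct removable $\alpha,\alpha'\in I$ and removable $\beta\in J$,
$$q_{\alpha,\beta}\,\tau_{I\setminus\alpha,J\setminus\beta}\,\tau_{I\setminus\alpha',J}-q_{\alpha',\beta}\,\tau_{I\setminus\alpha',J\setminus\beta}\,\tau_{I\setminus\alpha,J}=(\epsilon_\alpha-\epsilon_{\alpha'})\,\tau_{I\setminus\{\alpha,\alpha'\},J}\,\tau_{I,J\setminus\beta}.$$
\end{prop}

\begin{proof}
Choose $w$ with $I=u(\Z_{\le1})$, $\alpha=u(0)$, $\alpha'=u(1)$, $J=v(\Z_{\le0})$ and $\beta=v(0)$. By \eqref{eq:kappa}, $q^{ws_0}_{1,0}-q^w_{1,0}=(\epsilon_\alpha-\epsilon_{\alpha'})/E_{0,0}(q^w)$. Substitute \eqref{eq:main} and \eqref{eq:exchange}.
\end{proof}

\subsection{The converse}
Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\Z^m$. Put $\be_j=\varepsilon_1+\dots+\varepsilon_j$ and $|t|=\sum t_j$. Suppose that nonzero numbers $\theta^t_i$, for $t\in\Z^m$ and $i\in\Z$, satisfy
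\begin{equation}\label{eq:oct}
a_r\,\theta_{i+1}^{t+\varepsilon_r}\theta_i^{t+\varepsilon_p}-a_p\,\theta_{i+1}^{t+\varepsilon_p}\theta_i^{t+\varepsilon_r}=\delta_{p,r}\,\theta_{i+1}^t\theta_i^{t+\varepsilon_p+\varepsilon_r}\qquad(1\le p<r\le m)
\end{equation}
with constants $a_p$ and $\delta_{p,r}$. After a shift of $t$, this is the recurrence of \cite[Theorem 9.5]{ILP}. For constants $C$ and $c_\ell$, put
$$q^t_{j,i}=C\,a_j\,c_{i+j-1+|t|}\,\frac{\theta_i^{t+\be_j}\,\theta_{i-1}^{t+\be_{j-1}}}{\theta_i^{t+\be_{j-1}}\,\theta_{i-1}^{t+\be_j}},\qquad Q^t_j=S+q^t_{j,\bullet}.$$
Conjecture 9.6 of \cite{ILP} asserts that these matrices satisfy the evolution equations. Since \eqref{eq:oct} does not involve $n$ or $k$, the conjecture presupposes the boundary conditions
\begin{equation}\label{eq:bc}
q^t_{j,i+n}=q^t_{j,i},\qquad q^{t+\be_m}_{j,i}=q^t_{j,i-k},
\end{equation}
which in \cite{ILP} come from the quasi-periodicity of $\theta$. Our proof uses the standard linear problem for the Hirota--Miwa equation.

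\begin{thm}
For all $m$, all $t$ and $1\le l\le m$, the recurrence \eqref{eq:oct} implies
$$Q_1^{t+\be_l}\cdots Q_m^{t+\be_l}=Q^t_{l+1}\cdots Q^t_m\;Q_1^{t+\be_m}\cdots Q_l^{t+\be_m}.$$
Under \eqref{eq:bc} the right side is $Q^t_{l+1}\cdots Q^t_mS^kQ^t_1\cdots Q^t_lS^{-k}$. Thus \cite[Conjecture 9.6]{ILP} holds.
\end{thm}

\begin{proof}
To the edge from $t$ to $t+\varepsilon_p$ in $\Z^m$ attach the matrix
$$B^t_p=S+b^t_{p,\bullet},\qquad b^t_{p,i}=C\,a_p\,c_{i+|t|}\,\frac{\theta_i^{t+\varepsilon_p}\,\theta^t_{i-1}}{\theta^t_i\,\theta_{i-1}^{t+\varepsilon_p}},$$
so that $Q^t_j=B_j^{t+\be_{j-1}}$. We claim that $B^t_pB^{t+\varepsilon_p}_r=B^t_rB^{t+\varepsilon_r}_p$ for $p<r$. The diagonal entry $b^t_{p,i}b^{t+\varepsilon_p}_{r,i}$ is symmetric in $p$ and $r$, because the factors $\theta^{t+\varepsilon_p}$ cancel. For the subdiagonal, \eqref{eq:oct} at $i-1$ and at $i-2$ gives
$$b^t_{r,i}-b^t_{p,i}=C\,c_{i+|t|}\,\delta_{p,r}\,\frac{\theta^t_{i-1}\,\theta_{i-1}^{t+\varepsilon_p+\varepsilon_r}}{\theta_{i-1}^{t+\varepsilon_p}\,\theta_{i-1}^{t+\varepsilon_r}}=b^{t+\varepsilon_p}_{r,i-1}-b^{t+\varepsilon_r}_{p,i-1}.$$
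This proves the claim. Hence the product of the matrices along an increasing lattice path depends only on its endpoints. Both sides of the asserted identity are such products, for paths from $t+\be_l$ to $t+\be_l+\be_m$.
\end{proof}

\end{document}
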